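\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\alert}{\mathsf{alert}}
\newcommand{\pick}{\mathrm{pick}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Intersections of objectives with locally finite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the memory needed to win infinite-duration games on possibly infinite graphs. An objective has locally finite memory if, whenever Eve wins, she can do so with finitely many memory states at each vertex. Casares and Ohlmann [LMCS 2025] conjectured that these objectives are closed under intersection.

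We disprove the conjecture, using two prefix-independent objectives of memory~$2$ and a game with three vertices. We then prove that it holds, with no topological assumption, after any one of three adjustments: counting memory only at Eve's vertices; allowing neutral transitions; or taking finitely many colours and games that are countable or alternating.

Finally, we use the ordinal counters introduced by Casares, Ohlmann, Skrzypczak and Walukiewicz for infinite lexicographic products to extend the positive answer to a class of infinite intersections. In particular, in the presence of neutral transitions, locally finite memory is preserved by min-lexicographic products indexed by arbitrary ordinals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Context: Memory in games on graphs}

In a game on a graph, Eve and Adam build an infinite path in a directed graph whose edges carry colours from a set $C$. Eve wins if the resulting word belongs to a given objective $W\subseteq C^\omega$. Her strategy may need to remember something about the past, and a basic problem is to bound the number of memory states in terms of $W$ alone.

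One state suffices for parity objectives~\cite{EJ91}, and a bounded number suffices for each $\omega$-regular objective~\cite{GH82}. Ohlmann~\cite{Ohl23} characterised the objectives that need one state, in the presence of a neutral letter, by the existence of well-ordered monotone universal graphs. Casares and Ohlmann~\cite{CO25} extended this to larger memory bounds by passing to partial orders.

\para{Locally finite memory.}
Bounded memory is not preserved by conjunction. An energy objective needs one state, but no bound works for the intersection of two of them. This led Casares and Ohlmann~\cite{CO25} to consider objectives with \emph{locally finite memory}: in every game that she wins, Eve has a winning strategy with finitely many states at each vertex, where the number may vary with the vertex.

They showed that monotone universal graphs which are well-quasi-orders (wqos) guarantee locally finite memory. Since a product of two wqos is a wqo, objectives admitting such graphs are closed under intersection. They also showed that locally finite memory does not guarantee such graphs, and they left the general case as a conjecture.

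\begin{conj}[{\cite[Section~1.2]{CO25}}]\label{conj:main}
The intersection of two objectives with locally finite memory has locally finite memory.
\end{conj}

To our knowledge, the wqo argument is the strongest earlier result on this conjecture. Unions have received more attention. Casares and Ohlmann~\cite{CO25b} bound the memory of a union of two prefix-independent objectives that are Boolean combinations of $\mathbf{\Sigma}^0_2$ sets. Sun~\cite{Sun26} shows that countable unions of prefix-independent positional $\mathbf{\Pi}^0_3$ objectives are positional.

\para{From finite to infinite families.}
Infinite intersections behave badly: in a one-vertex game with a loop for each $n<\omega$, seeing every $n$ infinitely often takes infinitely many states. Nevertheless, Casares, Ohlmann, Skrzypczak and Walukiewicz~\cite{COSW26} combine infinitely many positional objectives into a positional one, their min-lexicographic product. Their key idea is a non-increasing sequence of ordinal counters which drops at every factor in use, so that only finitely many factors are in use at any vertex. Their paper does not consider memory. We use this idea to treat an infinite product, locally, as a finite intersection.

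\subsection{Contributions}

We settle Conjecture~\ref{conj:main} in the negative, and we prove it in several settings that exclude the counterexample.

\para{A counterexample.}
We give two prefix-independent objectives of memory $2$, over countably many colours, whose intersection needs infinitely many states at one vertex of a three-vertex game (Theorem~\ref{thm:counter}). This vertex belongs to Adam and has infinitely many outgoing colours.

\para{Finite intersections.}
We prove three positive results, for arbitrary objectives.
\begin{itemize}
\item Objectives that need finitely many states at each of \emph{Eve's} vertices are closed under intersection (Theorem~\ref{thm:eve}).
\item Objectives that have locally finite memory in games with neutral transitions are closed under intersection (Corollary~\ref{cor:neutral}).
\item Over finitely many colours, the conclusion of the conjecture holds in all countable games and in all alternating games. Over arbitrary colours, it holds in all finitely branching games (Theorem~\ref{thm:tame} and Corollary~\ref{cor:tame}).
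\end{itemize}
We do not know whether it holds in all games when there are finitely many colours.

\para{Infinite intersections.}
We extend the second result to infinite families in which the least priority seen infinitely often determines which objectives must hold (Theorem~\ref{thm:infinite}). As a consequence, the closure theorem for min-lexicographic products in~\cite{COSW26} carries over from positionality to locally finite memory (Corollary~\ref{cor:lex}).

\para{Techniques and their origin.}
Our proofs merge the states of a winning strategy that lie over the same vertex. To find safe merges we use auxiliary games in which Adam offers a set of states and Eve picks one. Such games come from the structuration arguments of~\cite{Ohl23,CO25}. The new ingredient is an ultrafilter argument which makes several objectives agree on the state picked (Lemma~\ref{lem:selector}). It replaces the product of wqos, and is in the spirit of the theory of Noetherian spaces~\cite{GL13}.

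Without a neutral letter, an offer and a pick take two moves, so we treat even and odd positions separately. Sun~\cite{Sun26} also groups moves into blocks to avoid a neutral letter, in the positional setting. The power graph of~\cite{COSW26} is what lets the ultrafilter argument handle infinitely many objectives. It is not needed for finite intersections.

\para{Structure of the paper.}
Section~\ref{sec:prelims} contains the definitions and the ultrafilter lemma. Section~\ref{sec:counter} gives the counterexample. Finite intersections are treated in Section~\ref{sec:finite} and infinite ones in Section~\ref{sec:infinite}.

\section{Preliminaries and a compactness lemma}\label{sec:prelims}

We work in ZFC. Our definitions of strategies and memory are those of~\cite{CO25}.

\para{Graphs and games.}
A \emph{$C$-graph} consists of a set of vertices and a set of edges $v\re{c}v'$ with $c\in C$. The \emph{label} of a path is its sequence of colours. A \emph{morphism} is a map on vertices that sends edges to edges of the same colour. An \emph{objective} is a set $W\subseteq C^\omega$. It is \emph{prefix-independent} if $cw\in W\Leftrightarrow w\in W$ for all $c\in C$ and $w\in C^\omega$.

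A \emph{game} is a $C$-graph $G$ without sinks, with an initial vertex $v_0$ and a partition of the vertices between Eve and Adam. No restriction is placed on cardinalities.

\para{Strategies.}
A \emph{strategy} is a $C$-graph $S$ without sinks, with a morphism $\pi\colon S\to G$ and an initial vertex $s_0\in\pi^{-1}(v_0)$, subject to the condition below. We call the vertices of $S$ \emph{nodes}, and say that a node or an edge lies \emph{over} its image. The condition is that if $s$ lies over a vertex of Adam, then every edge leaving $\pi(s)$ has a \emph{lift} at $s$, that is, an edge over it that leaves $s$. The strategy is \emph{winning} for $W$ if all infinite paths from $s_0$ have their label in $W$.

A strategy is \emph{normal} if all nodes are reachable from $s_0$, each node over a vertex of Eve has exactly one outgoing edge, and lifts are unique. A winning strategy can be made normal by deleting edges and nodes. By unfolding, it can further be made a tree. If $W$ is prefix-independent, then every infinite path in a normal winning strategy has its label in $W$, wherever it starts.

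\para{Memory.}
The \emph{fibre} over $v$ is the set $\pi^{-1}(v)$; its elements are the memory states used at $v$. An objective $W$ has
\begin{itemize}
\item \emph{memory at most $k$},
\item \emph{locally finite memory}, or
\item \emph{Eve-finite memory}
\end{itemize}
if in every game where Eve has a winning strategy for $W$, she has one in which, respectively, all fibres have size at most $k$, all fibres are finite, or all fibres over her own vertices are finite.

\para{Neutral letter.}
Let $\eps\notin C$. As in~\cite{COSW26}, we let $W^\eps$ be the set of infinite words over $C\cup\{\eps\}$ whose projection to $C$ is finite or belongs to $W$. Note that $(W_1\cap W_2)^\eps=W_1^\eps\cap W_2^\eps$, and that $W^\eps$ is prefix-independent if $W$ is. We treat $W^\eps$ as an ordinary objective, so strategies may update their memory along $\eps$-edges.

\para{Ultrafilters and selectors.}
Given an ultrafilter on a set $Y$, we call its members \emph{large}.

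\begin{lem}\label{lem:cover}
Let $\mathcal{F}$ be a family of subsets of $Y$ such that every ultrafilter on $Y$ contains a member of $\mathcal{F}$. Then finitely many members of $\mathcal{F}$ cover $Y$.
\end{lem}

\begin{proof}
Otherwise the complements of the members of $\mathcal{F}$ have the finite intersection property, so they all belong to one ultrafilter.
\end{proof}

Let $t\colon Y\to N$ be a map. A \emph{selector} for $t$ consists of, for each $A\subseteq N$, a finite set $Z_A$ and two maps
\[
z_A\colon t^{-1}(A)\to Z_A \qquad\text{and}\qquad p_A\colon Z_A\to A .
\]
Think of $y\in Y$ as a history ending in $t(y)$. When offered a set $A$ containing $t(y)$, Eve enters the memory state $z_A(y)$, which tells her which element of $A$ to pick.

Given an ultrafilter on $Y$, we say that the selector \emph{accepts} $s\in N$ if there are $A\subseteq N$ and $z\in Z_A$ such that $p_A(z)=s$ and $z_A^{-1}(z)$ is large.

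\begin{lem}\label{lem:selector}
Fix an ultrafilter on $Y$, and let $R$ be the set of elements accepted by a selector for $t$. Then $t^{-1}(R)$ is large. In particular, finitely many selectors for $t$ always accept a common element.
\end{lem}

\begin{proof}
Suppose that $t^{-1}(R)$ is not large, and let $A=N\setminus R$. Then $t^{-1}(A)$ is large. As $Z_A$ is finite, $z_A^{-1}(z)$ is large for some $z\in Z_A$. So $p_A(z)$ is accepted and belongs to $A$, a contradiction. The last statement holds because finitely many large sets have a common element.
\end{proof}

\section{A counterexample}\label{sec:counter}

\subsection{Definitions and statement of the result}

Fix an infinite set $I$ and let $C=I\sqcup(I\times I)\sqcup\{\LL,\RR\}$. For $a,b\in I$, we call the word $a\,(a,b)\,\LL$ a \emph{left fault} and the word $b\,(a,b)\,\RR$ a \emph{right fault}. Let
\begin{align*}
W_\LL&=\{w\in C^\omega\mid \text{left faults occur at finitely many positions of } w\},\\
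W_\RR&=\{w\in C^\omega\mid \text{right faults occur at finitely many positions of } w\}.
\end{align*}
Both objectives are prefix-independent.

\begin{thm}\label{thm:counter}
The objectives $W_\LL$ and $W_\RR$ have memory at most $2$. There is a game with three vertices in which Eve wins for $W_\LL\cap W_\RR$, but every winning strategy has a fibre of cardinality at least $|I|$. Hence Conjecture~\ref{conj:main} is false.
\end{thm}

The upper bound rests on the fact that each edge is harmful in at most one situation, so two edges per vertex suffice. The same effect makes ``no two consecutive colours are equal'' an objective of memory $2$ in~\cite{CO25}.

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{lem}\label{lem:lower}
Consider the game with two vertices $v_0,v_1$ of Adam, one vertex $v_2$ of Eve, and edges
\[
v_0\re{a}v_1\quad(a\in I),\qquad v_1\re{(a,b)}v_2\quad(a\neq b),\qquad v_2\re{\LL}v_0,\qquad v_2\re{\RR}v_0 .
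\]
Eve wins for $W_\LL\cap W_\RR$, and every winning strategy has at least $|I|$ nodes over $v_1$.
\end{lem}

\begin{proof}
After the colours $i$ and $(a,b)$, Eve plays $\RR$ if $i=a$ and $\LL$ otherwise. Since $a\neq b$, no fault ever occurs.

Take a strategy with fewer than $|I|$ nodes over $v_1$, and any node $s$ over $v_0$. There are $a\neq b$ and a node $s'$ with $s\re{a}s'$ and $s\re{b}s'$. There is an edge $s'\re{(a,b)}s''$, and $s''$ has an outgoing edge coloured $\LL$ or $\RR$. In the first case there is a path from $s$ labelled $a\,(a,b)\,\LL$, and in the second one labelled $b\,(a,b)\,\RR$. This path ends over $v_0$. Repeating the argument gives a path from $s_0$ with infinitely many faults, so the strategy is not winning.
\end{proof}

\begin{lem}\label{lem:upper}
The objectives $W_\LL$ and $W_\RR$ have memory at most $2$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $W_\LL$. Let $T$ be a normal winning strategy which is a tree. A node has \emph{status} $a\in I$ if the label of the path leading to it ends with $a$. It has status $\alert$ if this label ends with $a\,(a,b)$ for some $a,b$. Other nodes have no status. An edge of $T$ is \emph{faulty} if it has colour $\LL$ and its source has status $\alert$.

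No path of $T$ has infinitely many faulty edges. We can therefore define ordinals by
\[
r(t)=\sup\{r(t')+1\mid \text{the path from $t$ to $t'$ exists and has a faulty edge}\}.
\]
The map $r$ does not increase along edges, and it decreases along faulty ones.

For a vertex $v$ with a non-empty fibre, let $\rho(v)$ be the least value of $r$ on this fibre, and let $N(v)$ be the set of nodes over $v$ attaining it. Let $E(v)$ be the set of images of the edges leaving $N(v)$. If $v$ belongs to Adam, then $E(v)$ contains all edges leaving $v$. Every edge $v\re{c}v'$ in $E(v)$ satisfies $\rho(v')\le\rho(v)$, and we call it \emph{level} if equality holds. If $t\in N(v)$ and $t\re{c}t'$ lies over a level edge, then $t'\in N(v')$ and $t\re{c}t'$ is not faulty.

Let $D$ be the set of vertices $v$ such that $N(v)$ contains a node of status $\alert$. We say that a level edge $v\re{c}v'$
\begin{itemize}
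\item \emph{announces} $a$ if $c=a\in I$, and announces $\alert$ if $c\in I\times I$ and $v'\in D$;
\item is \emph{unsafe} for $a$ if $c=(a,b)$ for some $b$ and $v'\notin D$, and is unsafe for $\alert$ if $c=\LL$.
\end{itemize}
Edges that are not level announce nothing and are never unsafe. Each edge announces at most one status and is unsafe for at most one. We make two observations.
\begin{enumerate}
\item If an edge $v\re{c}v'$ of $E(v)$ announces $q$, then $N(v')$ contains a node of status $q$. For $q=\alert$ this is the definition of $D$. For $q\in I$, take the target of a lift of the edge at a node of $N(v)$.
\item If $t\in N(v)$ has status $q$, then no edge $t\re{c}t'$ lies over an edge that is unsafe for $q$. Indeed, suppose that it lies over a level edge. If $q=\alert$, then $c\neq\LL$ because the edge is not faulty. If $q=a$ and $c=(a,b)$, then $t'$ has status $\alert$, so $\pi(t')\in D$.
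\end{enumerate}

For each vertex $v$ of Eve with a non-empty fibre, fix $e_1(v)\in E(v)$. If $e_1(v)$ is unsafe for some $q$, and some edge of $E(v)$ is not unsafe for $q$, let $e_2(v)$ be such an edge. Otherwise let $e_2(v)=e_1(v)$. Eve plays $e_2(v)$ if the edge by which the play arrived announces a status for which $e_1(v)$ is unsafe, and $e_1(v)$ otherwise. This is a strategy with at most two nodes over each of her vertices and at most one over each of Adam's.

Consider a play that follows this strategy. All its edges belong to the sets $E(v)$. By (1) and (2), an edge announcing $q$ is never followed by an edge that is unsafe for $q$. Moreover $\rho$ does not increase, so from some point on all edges are level.

Suppose that three consecutive level edges have colours $a$, $(a,b)$ and $\LL$. The first announces $a$. The second is therefore not unsafe for $a$, so its target is in $D$ and it announces $\alert$. But the third is unsafe for $\alert$, a contradiction. Hence the play has finitely many left faults.
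\end{proof}

\noindent Theorem~\ref{thm:counter} follows from Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

\begin{rem}\label{rem:alternating}
Lemma~\ref{lem:lower} remains true, with the same proof, if each edge $v_0\re{a}v_1$ is replaced by a path $v_0\re{\LL}u_a\re{a}v_1$ through a new vertex $u_a$ of Eve. The players then move alternately.
\end{rem}

\section{Finite intersections}\label{sec:finite}

\subsection{Definitions and statement of the results}

In Lemma~\ref{lem:lower}, the infinite fibre lies over a vertex of Adam. Our first result implies that this is the only way in which the conjecture can fail.

\begin{thm}\label{thm:eve}
Objectives with Eve-finite memory are closed under finite intersections.
\end{thm}

This applies to $W_\LL$ and $W_\RR$, which are beyond the reach of the wqo argument of~\cite{CO25} by Theorem~\ref{thm:counter}.

\begin{cor}\label{cor:neutral}
If $W_1^\eps,\dots,W_k^\eps$ have locally finite memory, then so does $(W_1\cap\dots\cap W_k)^\eps$.
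\end{cor}

\begin{proof}
Let $W=W_1\cap\dots\cap W_k$. By Theorem~\ref{thm:eve}, $W^\eps$ has Eve-finite memory. Let $G$ be a game in which Eve wins for $W^\eps$. For each vertex $v$, add a vertex $\hat v$ of Eve whose only edge is $\hat v\re{\eps}v$, and redirect to $\hat v$ all the original edges entering $v$. Start in $\hat v_0$.

Eve still wins, so she has a normal winning strategy with finite fibres over all the $\hat v$. Keep only the nodes in these fibres, and put an edge $s\re{c}s''$ whenever there was a path $s\re{\eps}s'\re{c}s''$. This is a winning strategy in $G$ with finite fibres.
\end{proof}

We now turn to Adam's vertices in games without neutral transitions. A \emph{bundling} of a vertex of Adam is a partition of its outgoing edges into finitely many sets, called \emph{bundles}, such that edges in the same bundle have the same colour. A bundle is \emph{wide} if it has more than one edge, and it \emph{enters} the targets of its edges. A game is \emph{tame} if Adam's vertices can be given bundlings such that each vertex of Adam is entered by only finitely many wide bundles.

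\begin{thm}\label{thm:tame}
Let $W_1,\dots,W_k$ have locally finite memory. In every tame game where Eve wins for $W_1\cap\dots\cap W_k$, she has a winning strategy with finite fibres.
\end{thm}

We call a game \emph{alternating} if every edge leaving a vertex of Adam enters a vertex of Eve.

\begin{cor}\label{cor:tame}
The conclusion of Theorem~\ref{thm:tame} holds in each of the following cases:
\begin{enumerate}
\item every vertex of Adam has finitely many outgoing edges;
\item $C$ is finite and the game is alternating;
\item $C$ is finite and the game has countably many vertices.
\end{enumerate}
\end{cor}

\begin{proof}
We check that the game is tame. In case (1), make each edge a bundle. In case (2), group the edges leaving a vertex by colour; no bundle enters a vertex of Adam.

In case (3), enumerate the vertices as $v_0,v_1,\dots$. Each of the finitely many edges $v_i\re{c}v_j$ with $j<i$ forms a bundle of $v_i$ by itself. The edges $v_i\re{c}v_j$ with $j\ge i$ are grouped by colour. A wide bundle entering $v_j$ then belongs to some $v_i$ with $i\le j$, and there are finitely many such bundles.
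\end{proof}

By Lemma~\ref{lem:lower} and Remark~\ref{rem:alternating}, the finiteness of $C$ cannot be dropped in (2) or (3).

\subsection{Folding a strategy}

Both theorems follow from one construction. It makes the fibres over a set $X$ of vertices finite, while keeping control of the other fibres. We call $X$ \emph{independent} if $v_0\notin X$ and no edge has both its source and its target in $X$.

\begin{lem}\label{lem:fold}
Let $W_1,\dots,W_k$ have Eve-finite memory, and let $S$ be a normal winning strategy for their intersection in a game $G$. Let $X$ be an independent set, and fix a bundling of each vertex of Adam in $X$. Then there is a normal winning strategy $S'$ whose fibres over $X$ are finite. Moreover, if the fibre of $S$ over a vertex $u\notin X$ is finite, then so is that of $S'$ in each of the following cases:
\begin{enumerate}
\item[(a)] the $W_i$ have locally finite memory, and $u$ is entered by only finitely many wide bundles of vertices in $X$;
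\item[(b)] $u$ and all vertices of $X$ belong to Eve.
\end{enumerate}
\end{lem}

The rest of this subsection proves Lemma~\ref{lem:fold}.

\para{Notation.}
If $v\in X$ belongs to Adam, let $\mathcal{B}(v)$ be its set of bundles. For $s$ over $v$ and $b\in\mathcal{B}(v)$, the \emph{$b$-edges} of $s$ are the lifts at $s$ of the edges in $b$. If $v\in X$ belongs to Eve, let $\mathcal{B}(v)=\{*\}$; the only $*$-edge of a node over $v$ is its outgoing edge.

In both cases, every edge leaving $s$ is a $b$-edge for exactly one $b$. The $b$-edges of $s$ have a common colour $\col(s,b)$, and we write $\suc(s,b)$ for the set of their targets. These targets do not lie over $X$.

\para{The auxiliary game.}
We define a game $H$ with two kinds of vertices:
\begin{itemize}
\item the non-empty sets $B$ of nodes of $S$ that do not lie over $X$;
\item the pairs $(A,b)$ where, for some $v\in X$, $A$ is a non-empty subset of $\pi^{-1}(v)$ and $b\in\mathcal{B}(v)$.
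\end{itemize}
The edges are as follows:
\begin{align*}
B&\re{c}\{t\} &&\text{if $s\re{c}t$ for some $s\in B$, and $\pi(t)\notin X$;}\\
B&\re{c}(A,b) &&\text{if $s\re{c}t$ for some $s\in B$ and $t\in A$;}\\
(A,b)&\re{\col(s,b)}\suc(s,b) &&\text{for each $s\in A$.}
\end{align*}
The initial vertex is $\{s_0\}$. Pairs belong to Eve. A set $B$ belongs to Adam, unless it has exactly one outgoing edge, in which case it belongs to Eve. Either way, in a normal strategy every edge leaving $B$ has exactly one lift at each node over $B$.

Eve wins in $H$ for every $W_i$. When the play takes an edge $B\re{c}(A,b)$, she remembers a node $t\in A$ witnessing this edge, and then moves to $\suc(t,b)$ with colour $\col(t,b)$. The label of every resulting play is the label of a path of $S$ from $s_0$.

For each $i$, fix a normal strategy $\Sigma_i$ in $H$ that is winning for $W_i$ and has finite fibres over Eve's vertices. If the $W_i$ have locally finite memory, take all its fibres finite. For a node $z$ of $\Sigma_i$ over $(A,b)$, choose $\pick(z)\in A$ such that the edge leaving $z$ lies over
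\[
(A,b)\re{\col(\pick(z),b)}\suc(\pick(z),b).
\]

\para{States.}
The nodes of $S'$ will be chosen among the following tuples, which we call \emph{states}.
\begin{itemize}
\item A state over $u\notin X$ is a tuple $(s,B,(z_i)_{i})$, where $\pi(s)=u$, $s\in B$, and each $z_i$ is a node of $\Sigma_i$ over $B$.
\item A state over $v\in X$ is a tuple $(s,(z_{i,b})_{i,b})$, where $\pi(s)=v$ and, for all $i\le k$ and $b\in\mathcal{B}(v)$, $z_{i,b}$ is a node of $\Sigma_i$ over some pair $(A_{i,b},b)$ with $\pick(z_{i,b})=s$.
\end{itemize}
An \emph{arrival} at $v\in X$ consists of a state $(s,B,(z_i)_i)$ of the first kind and an edge $s\re{c}t$ with $\pi(t)=v$. A state $(s',(z_{i,b})_{i,b})$ over $v$ \emph{serves} this arrival if $z_i\re{c}z_{i,b}$ is an edge of $\Sigma_i$ for all $i$ and $b$. Here $s'$ need not be equal to $t$.

\begin{claim}\label{cl:serve}
For each $v\in X$ there is a finite set $F_v$ of states over $v$ such that every arrival at $v$ is served by a member of $F_v$.
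\end{claim}

\begin{proof}
Let $Y$ be the set of arrivals at $v$, and let $t\colon Y\to\pi^{-1}(v)$ send an arrival to the target of its edge. For each $i\le k$ and $b\in\mathcal{B}(v)$ we define a selector for $t$. For non-empty $A$, let $Z_A$ be the fibre of $\Sigma_i$ over $(A,b)$. This set is finite because $(A,b)$ belongs to Eve. Let $p_A=\pick$. For an arrival $y$ as above with $t(y)\in A$, let $z_A(y)$ be the target of the lift of $B\re{c}(A,b)$ at $z_i$.

Take any ultrafilter on $Y$. There are finitely many pairs $(i,b)$, so by Lemma~\ref{lem:selector} some node $s'$ is accepted by all these selectors. Let $z_{i,b}$ witness its acceptance by the selector of $(i,b)$. Then $(s',(z_{i,b})_{i,b})$ is a state over $v$. The set of arrivals that it serves contains an intersection of finitely many large sets, so it is large. We conclude by Lemma~\ref{lem:cover}.
\end{proof}

\para{The new strategy.}
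Consider the graph on all states of the first kind and all members of the sets $F_v$. Each state gets one outgoing edge for each edge $s\re{c}t$ leaving its first component $s$. This edge has colour $c$, and its target is as follows.
\begin{itemize}
\item If the state is $(s,B,(z_i)_i)$ and $\pi(t)\notin X$, the target is $(t,\{t\},(z_i')_i)$, where $z_i\re{c}z_i'$ is the lift of $B\re{c}\{t\}$.
\item If the state is $(s,B,(z_i)_i)$ and $\pi(t)\in X$, the target is a chosen member of $F_{\pi(t)}$ that serves this arrival.
\item If the state is $(s,(z_{i,b})_{i,b})$ and $s\re{c}t$ is a $b$-edge, the target is $(t,\suc(s,b),(z_i')_i)$, where $z_i'$ is the successor of $z_{i,b}$.
\end{itemize}
The initial state consists of $s_0$, $\{s_0\}$ and the initial nodes of the $\Sigma_i$. We keep only the states reachable from it.

In all three cases the new edge lies over the same edge of $G$ as $s\re{c}t$, so we obtain a normal strategy. To see that it is winning, take an infinite path from the initial state and fix $i$. At a state of the first kind, read the component $z_i$. At a state of the second kind, read $z_{i,b}$, where $b$ is the bundle used by the next edge of the path. This gives a path of $\Sigma_i$ from its initial node with the same label. So the label belongs to $W_i$.

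Finally, identify any two states that have the same first component and the same outgoing edges, and call the result $S'$. Identified states have the same successors, so every path of $S'$ comes from a path of the previous graph. Hence $S'$ is a normal winning strategy.

\para{Finiteness of the fibres.}
The fibres over $X$ are finite by Claim~\ref{cl:serve}. Let $u\notin X$ have a finite fibre in $S$, and consider the reachable states $(t,B,(z_i)_i)$ over $u$. There are finitely many possibilities for $t$.

In case (a), either $B=\{t\}$, or $B=\suc(s,b)$ where $b$ is a wide bundle of some $v\in X$ that enters $u$, and $s$ is the first component of a member of $F_v$. This leaves finitely many possibilities for $B$. For each of them there are finitely many possibilities for the $z_i$, since all fibres of the $\Sigma_i$ are finite.

In case (b), we have $B=\{t\}$, and $t$ has a single outgoing edge $t\re{c}t'$. If $\pi(t')\notin X$, then $\{t\}$ has exactly one outgoing edge in $H$ and belongs to Eve, so there are finitely many possibilities for the $z_i$. If $\pi(t')\in X$, then the state has a single outgoing edge, which has colour $c$ and ends in the finite set $F_{\pi(t')}$. So finitely many such states remain after the identification. This proves Lemma~\ref{lem:fold}.\qed

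\subsection{Proofs of Theorems~\ref{thm:eve} and~\ref{thm:tame}}

Let $G$ be a game in which Eve wins for the intersection. We first record the parity of the number of moves. Take two copies $X_0,X_1$ of the vertex set, and let edges lead from each copy to the other. Add a fresh copy of the initial vertex, whose edges lead to $X_1$.

Eve wins in the new game, and the new game is tame if $G$ is. A winning strategy in it is also one in $G$, and each fibre over $G$ is a union of at most three fibres over the new game. In a normal strategy the fresh initial vertex has one node over it. It therefore suffices to deal with $X_0$ and $X_1$, which are independent sets. We start from any normal winning strategy.

\begin{proof}[Proof of Theorem~\ref{thm:eve}]
Apply Lemma~\ref{lem:fold} to Eve's vertices in $X_0$, and then to Eve's vertices in $X_1$. By (b), the second application keeps finite the fibres made finite by the first.
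\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Fix bundlings witnessing tameness. Apply Lemma~\ref{lem:fold} four times: to Adam's vertices in $X_0$, to Adam's vertices in $X_1$, to Eve's vertices in $X_0$, and to Eve's vertices in $X_1$.

By (a) and tameness, all fibres over Adam's vertices are finite after the second application. In the last two applications $X$ has no wide bundles, so by (a) every finite fibre stays finite.
\end{proof}

\section{Infinite intersections and min-lexicographic products}\label{sec:infinite}

\subsection{Definitions and statement of the result}

Fix an ordinal $\alpha$ and a partition $(C_\lambda)_{\lambda<\alpha}$ of $C$ into non-empty sets. We call $\lambda$ the \emph{priority} of the colours in $C_\lambda$, and write $C_{\ge\lambda}$ for the set of colours of priority at least $\lambda$. Following~\cite{COSW26}, a word is \emph{$\lambda$-supported} if it has infinitely many letters of priority $\lambda$ and only finitely many letters of smaller priority. It is \emph{supported} if this holds for some $\lambda$.

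\begin{thm}\label{thm:infinite}
Let $W\subseteq C^\omega$ be a prefix-independent objective all of whose words are supported. Suppose that for each $\lambda<\alpha$ there is a prefix-independent objective $V_\lambda\subseteq C^\omega$ such that
\begin{enumerate}
\item[(i)] $V_\lambda^\eps$ has locally finite memory;
\item[(ii)] $W\cap (C_{\ge\lambda})^\omega\subseteq V_\lambda$;
\item[(iii)] every $\lambda$-supported word of $V_\lambda$ belongs to $W$.
\end{enumerate}
Then $W^\eps$ has locally finite memory.
\end{thm}

Under these hypotheses $W$ is an infinite intersection. A supported word belongs to $W$ if and only if, for every $\lambda$, it belongs to $V_\lambda$ or has infinitely many letters of priority less than $\lambda$.

\subsection{Applications}

We give two consequences before the proof.

\para{Intersections guarded by a priority.}
For $\alpha=\omega$, a word is $n$-supported exactly when $n$ is the least priority that it contains infinitely often.

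\begin{cor}\label{cor:guarded}
Let $\alpha=\omega$, and let $W_0,W_1,\dots\subseteq C^\omega$ be prefix-independent objectives such that each $W_n^\eps$ has locally finite memory. Let $W$ be the set of words that, for some $n$, are $n$-supported and belong to $W_0\cap\dots\cap W_n$. Then $W^\eps$ has locally finite memory.
\end{cor}

\begin{proof}
Take $V_n=W_0\cap\dots\cap W_n$. Condition (i) is Corollary~\ref{cor:neutral}, and (iii) holds by definition. A word of $W$ over $C_{\ge n}$ is $m$-supported for some $m\ge n$, so it belongs to $V_m\subseteq V_n$. This is (ii).
\end{proof}

For example, let each colour carry a priority and an infinite sequence of integer weights. Let $W_n$ require that the partial sums of the $n$th weights are bounded from below; this objective is positional with a neutral letter~\cite{Ohl23}. Then $W$ describes energy games with infinitely many resources, in which the least recurring priority says how many resources Eve must maintain.

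\para{Min-lexicographic products.}
Let $W_\lambda\subseteq C_\lambda^\omega$ be prefix-independent for each $\lambda<\alpha$. Their \emph{min-lexicographic product}~\cite{COSW26} consists of the words that, for some $\lambda$, are $\lambda$-supported and have their projection to $C_\lambda$ in $W_\lambda$.

\begin{cor}\label{cor:lex}
If each $W_\lambda^\eps$ has locally finite memory and $W$ is the min-lexicographic product of the $W_\lambda$, then $W^\eps$ has locally finite memory.
\end{cor}

\begin{proof}
Let $V_\lambda$ be the set of words whose projection to $C_\lambda$ is finite or belongs to $W_\lambda$. Conditions (ii) and (iii) are immediate. For (i), take a game for $V_\lambda^\eps$ and recolour by $\eps$ all edges with colours outside $C_\lambda$. This gives an equivalent game for $W_\lambda^\eps$. A winning strategy in it yields one in the original game, on the same nodes, by restoring the colours.
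\end{proof}

Bounded memory cannot be expected here. Let $C_n$ have $n+1$ colours, and let $W_n$ ask that each of them occurs infinitely often. Each $W_n^\eps$ has bounded memory~\cite{GH82}, but the product needs $n+1$ states in the game with one vertex of Eve and a loop for each colour of $C_n$.

\subsection{The power graph and its cells}

From now on we give $\eps$ the priority $\alpha$, so that priorities range over the ordinals $\lambda\le\alpha$. Then all words of $W^\eps$ are supported. We put $V_\alpha=C^\omega$.

We recall the power graph of~\cite{COSW26}, in the special case where every factor is trivially winning. For an ordinal $\beta$, the vertices of $U^\beta$ are the sequences
\[
u=\big(f(0),g(0),f(1),g(1),\dots,f(\alpha),g(\alpha)\big),
\]
where $f\colon\alpha+1\to\beta$ is non-increasing, each $g(\lambda)$ is one of two symbols $\bullet<\top$, and
\begin{equation}\label{eq:drop}
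g(\lambda)=\bullet\quad\Longrightarrow\quad f(\lambda)>f(\lambda+1),
\end{equation}
with the convention $f(\alpha+1)=0$. Vertices and their initial segments are ordered lexicographically. For a colour $c$ of priority $\lambda$, there is an edge $u\re{c}u'$ in two cases:
\begin{itemize}
\item the initial segment of $u$ ending with $f(\lambda)$ is greater than that of $u'$; or
\item these segments are equal and $g'(\lambda)=\bullet$.
\end{itemize}

\begin{prop}[{\cite[Section~4.3]{COSW26}}]\label{prop:power}
The graph $U^\beta$ is well-ordered, and $u\re{c}u'\ge u''$ implies $u\re{c}u''$. Every infinite path of $U^\beta$ has a supported label. Conversely, every graph in which all infinite paths have supported labels has a morphism to $U^\beta$ for some $\beta$.
\end{prop}

Write $u|\lambda$ for the initial segment of $u$ ending with $g(\lambda)$. A \emph{cell of level $\lambda$} is such a segment whose last entry is $\bullet$. A vertex $u$ \emph{lies in} this cell if $u|\lambda$ equals it. Two cells \emph{meet} if some vertex lies in both.

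\begin{lem}\label{lem:cells}
The cells of $U^\beta$ have the following properties.
\begin{enumerate}
\item Every family of cells that meet pairwise is finite. In particular, each vertex lies in finitely many cells.
\item Suppose that $u_0\re{c_0}u_0'\ge u_1\re{c_1}u_1'\ge\cdots$. Then $c_0c_1\dots$ is $\lambda$-supported for some $\lambda$, and there is a cell of level $\lambda$ in which $u_n$ and $u_n'$ lie for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Distinct cells of the same level do not meet. An infinite family of cells that meet pairwise would therefore contain cells of levels $\lambda_0<\lambda_1<\cdots$. The cell of level $\lambda_n$ determines an ordinal $f(\lambda_n)$. Applying~\eqref{eq:drop} to a vertex lying in the cells of levels $\lambda_n$ and $\lambda_{n+1}$ gives $f(\lambda_n)>f(\lambda_n+1)\ge f(\lambda_{n+1})$. This is an infinite decreasing sequence of ordinals.

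(2) By Proposition~\ref{prop:power}, $u_0\re{c_0}u_1\re{c_1}\cdots$ is a path, so its label is $\lambda$-supported for some $\lambda$. An edge of priority at least $\lambda$ does not increase $u|\lambda$. This is clear for priorities above $\lambda$, and for priority $\lambda$ it holds because $\bullet$ is the smaller symbol. Hence, for large $n$,
\[
u_n|\lambda\;\ge\;u_n'|\lambda\;\ge\;u_{n+1}|\lambda .
\]
Since $U^\beta$ is well-ordered, these segments are eventually all equal. An edge of priority $\lambda$ is taken after that point, so the common segment ends with $\bullet$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:infinite}}

Let $T$ be a normal winning strategy for $W^\eps$ in a game $G$. All infinite paths of $T$ have their label in $W^\eps$, so Proposition~\ref{prop:power} gives a morphism $\sigma\colon T\to U^\beta$. We say that a node $t$ lies in a cell if $\sigma(t)$ does, and we consider only cells in which some node lies.

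\para{One auxiliary game per cell.}
Let $K$ be a cell of level $\lambda$. Let $T_K$ consist of the nodes lying in $K$ and the edges between them of priority at least $\lambda$. By (ii), every infinite path of $T_K$ has its label in $V_\lambda^\eps$.

We turn $T_K$ into a game $H_K$, in which all nodes of $T_K$ belong to Adam. For each non-empty set $A$ of nodes of $T_K$, add a vertex $A$ of Eve, with edges $t\re{\eps}A$ and $A\re{\eps}t$ for all $t\in A$. Add an initial vertex of Adam with an $\eps$-edge to every node of $T_K$.

Eve wins for $V_\lambda^\eps$ by always returning from $A$ to the node from which Adam came. By (i), she has a normal winning strategy $\Sigma_K$ with finite fibres. Its fibre over each node of $T_K$ is non-empty, and all its infinite paths have their label in $V_\lambda^\eps$.

\para{States, steps and jumps.}
A \emph{state} is a pair $x=(t,(z_K)_K)$, where $t$ is a node of $T$, $K$ ranges over the cells in which $t$ lies, and $z_K$ is a node of $\Sigma_K$ over $t$. It lies over the vertex $\pi(t)$ of $G$. Let $x'=(t',(z'_K)_K)$ be another state.
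\begin{itemize}
\item There is a \emph{step} $x\re{c}x'$ if $t\re{c}t'$ is an edge of $T$ and, for every cell $K$ such that this edge belongs to $T_K$, $z_K\re{c}z'_K$ is an edge of $\Sigma_K$.
\item The state $x$ \emph{jumps} to $x'$ if $\pi(t)=\pi(t')$, $\sigma(t)\ge\sigma(t')$ and, for every cell $K$ in which both $t$ and $t'$ lie, $\Sigma_K$ has a path labelled $\eps\eps$ from $z_K$ to $z'_K$.
\end{itemize}
For every state $(t,(z_K)_K)$ and every edge $t\re{c}t'$ there is a corresponding step. Indeed, use the lifts in $\Sigma_K$ when the edge belongs to $T_K$, and choose the other components arbitrarily.

\begin{claim}\label{cl:safe}
If $x_n\re{c_n}x_n'$ is a step and $x_n'$ jumps to $x_{n+1}$ for all $n$, then $c_0c_1\dots\in W^\eps$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:cells}(2) to the images under $\sigma$ of the first components. The word $w=c_0c_1\dots$ is $\lambda$-supported for some $\lambda$. There are a cell $K$ of level $\lambda$ and an index $m$ such that, for $n\ge m$, the nodes of $x_n$ and $x_n'$ lie in $K$ and $c_n$ has priority at least $\lambda$.

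From index $m$ on, the $K$-components therefore form a path of $\Sigma_K$ labelled $c_m\,\eps\eps\,c_{m+1}\,\eps\eps\cdots$. Hence $w\in V_\lambda^\eps$. If $\lambda=\alpha$, the projection of $w$ to $C$ is finite. Otherwise this projection is a $\lambda$-supported word of $V_\lambda$, so it belongs to $W$ by (iii).
\end{proof}

\begin{claim}\label{cl:basis}
For each vertex $v$ of $G$ there is a finite set $F_v$ of states over $v$ such that every state over $v$ jumps to a member of $F_v$.
\end{claim}

\begin{proof}
Let $Y$ be the set of states over $v$, and let $t\colon Y\to\pi^{-1}(v)$ be the first projection. By Lemma~\ref{lem:cover}, it suffices to fix an ultrafilter on $Y$ and find one state to which a large set of states jumps.

For a cell $K$, let $Y_K$ be the set of $y\in Y$ such that $t(y)$ lies in $K$. Call $K$ \emph{heavy} if $Y_K$ is large. Any two heavy cells meet, so \emph{there are only finitely many heavy cells}, by Lemma~\ref{lem:cells}(1).

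For each heavy cell $K$, we restrict the ultrafilter to $Y_K$ and define a selector for $t\colon Y_K\to\pi^{-1}(v)\cap T_K$. For non-empty $A$, let $Z_A$ be the fibre of $\Sigma_K$ over $A$. Let $z_A(y)$ be the target of the lift of $t(y)\re{\eps}A$ at the $K$-component of $y$. Let $p_A(z)$ be the node of $T_K$ over which the successor of $z$ lies.

We add one selector for $t\colon Y\to\pi^{-1}(v)$ that takes care of the counters. For non-empty $A$, the set $Z_A$ has one element, which $p_A$ sends to a node of $A$ with the least value of $\sigma$.

By Lemma~\ref{lem:selector}, each of these finitely many selectors accepts $t(y)$ for a large set of $y\in Y$. So some node $s$ over $v$ is accepted by all of them. This has three consequences.
\begin{itemize}
\item We have $\sigma(t(y))\ge\sigma(s)$ for a large set of $y$.
\item For each heavy cell $K$, the node $s$ lies in $K$, and there is a node $z'_K$ of $\Sigma_K$ over $s$ with the following property. For a large set of $y\in Y_K$, there is a path labelled $\eps\eps$ from the $K$-component of $y$ to $z'_K$.
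\item For each cell $K$ in which $s$ lies and which is not heavy, $Y\setminus Y_K$ is large. For such a cell we choose any node $z'_K$ over $s$.
\end{itemize}
The node $s$ lies in finitely many cells, so these are finitely many large sets. Every $y$ in their intersection jumps to the state $(s,(z'_K)_K)$.
\end{proof}

\para{The strategy.}
We define a strategy whose fibre over $v$ is $F_v$. Its initial node is any member of $F_{v_0}$; this set is non-empty because there are states over $v_0$. For each node $x=(t,(z_K)_K)$ and each edge $t\re{c}t'$ of $T$, choose a corresponding step $x\re{c}x'$. By Claim~\ref{cl:basis}, $x'$ jumps to some $x''\in F_{\pi(t')}$, and we put an edge $x\re{c}x''$.

This edge lies over the same edge of $G$ as $t\re{c}t'$, so we obtain a strategy. Its fibres are finite, and it is winning by Claim~\ref{cl:safe}. This proves Theorem~\ref{thm:infinite}.\qed

\section{Conclusions}\label{sec:conclusions}

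Objectives with locally finite memory are not closed under intersection (Theorem~\ref{thm:counter}). The failure is confined to Adam's vertices (Theorem~\ref{thm:eve}), and it disappears when neutral transitions are allowed (Corollary~\ref{cor:neutral}). In that setting the class is also closed under min-lexicographic products of any ordinal length (Corollary~\ref{cor:lex}).

Two questions remain. The first is whether Conjecture~\ref{conj:main} holds over finitely many colours. By Corollary~\ref{cor:tame}, a counterexample would need an uncountable game in which Adam has infinite branching and can move twice in a row. Our proof for countable games splits the edges according to an enumeration of the vertices, and this step does not extend to uncountable games.

The second is whether locally finite memory for $W^\eps$ implies that $W$ has monotone universal graphs which are wqos. Our proofs do not construct such graphs. A positive answer would extend the characterisations of~\cite{Ohl23,CO25} to locally finite memory.

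\end{document}
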